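\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[bookmarks=false,hidelinks]{hyperref}

\title{Supersaturation for Eventown without Parity Restrictions\\ via Fourier Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\odd}{\operatorname{odd}}

\begin{document}
\maketitle

\begin{abstract}
Berlekamp and Graver determined the largest number of subsets of $[n]$ whose pairwise intersections all have even size. The associated supersaturation problem asks how many odd-intersection pairs are forced among $N+s$ sets, where $N=2^{\lfloor n/2\rfloor}$. Han, Zhang and Zhao showed that the answer is $sN/2$ if every set has even size and $s\le N/26$. We remove the parity assumption and find the exact answer for every $1\le s<N$, for all even $n$ and all odd $n\ge21$. For even $n$, the value $sN/2$ remains correct precisely up to $s=N/4-2$, and the minimum is $(s-1)N/2$ from $s=N/4$ on. For odd $n$, the minimum is $\binom s2$ precisely up to $s=N/2+1$, after which it passes through two further regimes. For even $n$ we also treat every family size up to $2^n$, obtaining the minimum to within $N/4$, and exactly when each odd-sized set is counted as half a pair. Specializing our bounds to even-sized sets gives O'Neill's conjecture.
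\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $N=2^{\lfloor n/2\rfloor}$, where $n\ge2$. An \emph{eventown family} is a family $\F\subseteq2^{[n]}$ in which $|A\cap B|$ is even for all $A,B\in\F$, the case $A=B$ included. By a theorem of Berlekamp~\cite{Berlekamp} and Graver~\cite{Graver}, such a family has at most $N$ members, and the unions of $\lfloor n/2\rfloor$ disjoint pairs attain this bound. The question of Erd\H os behind their work constrains only the intersections of \emph{distinct} members and allows sets of either parity. They answered it in that form: for $n\ge6$, the maximum is $N$ when $n$ is even and $N+1$ when $n$ is odd.

The \emph{supersaturation problem} asks how often the restriction must fail in a larger family. For an arbitrary family $\F\subseteq 2^{[n]}$, let $e(\F)$ count the unordered pairs of distinct members with an odd-sized intersection, and let $\odd(\F)$ count the odd-sized members. Define
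\[
 \mu(n,s)=\min\bigl\{e(\F):\F\subseteq2^{[n]},\ |\F|=N+s\bigr\}.
\]

O'Neill~\cite{ONeill} introduced this problem under the assumption $\odd(\F)=0$. An even-sized set outside an extremal eventown family meets exactly $N/2$ of its members oddly. Adding $s$ sets from a second eventown family therefore creates $sN/2$ odd-intersection pairs. O'Neill showed that one cannot do better for $s\le2$, and predicted the same for larger $s$.

\begin{conjecture}[O'Neill~\cite{ONeill}]\label{conj:oneill}
If $\F$ consists of $N+s$ even-sized subsets of $[n]$, where $1\le s\le N-2^{\lfloor n/4\rfloor}$, then $e(\F)\ge sN/2$.
\end{conjecture}

Half of this bound was obtained by Antipov and Cherkashin~\cite{AC} for even $n$, using eigenvalues, and by Wei, Zhao, Zhang and Ge~\cite{WZZG} for all $n$, using Fourier analysis. The latter authors also verified the conjecture for large $n$ and $s\le2^{\lfloor n/8\rfloor}/n$. Niu, Hang and Cao~\cite{NHC} constructed even-sized families with $e(\F)=sN/2$ for all $s\le N-2$. The work closest to ours is that of Han, Zhang and Zhao~\cite{HZZ}, who proved the conjecture for $s\le N/26$ by switching between maximal totally isotropic subspaces.

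All of these exact results assume that every member has even size. Our main result drops that assumption and covers a range of $s$ containing the one in Conjecture~\ref{conj:oneill}. Put
\[
 \beta(s)=\sum_{i=0}^{s-1}\min\{i,N/2\},
 \qquad
 \tau(s)=\sum_{i=0}^{N/2+s-1}\lfloor i/3\rfloor .
\]
Thus $\beta(s)=\binom s2$ for $s\le N/2+1$, and $\beta$ is linear from there on. The quantity $\tau(s)$ is the least number of edges in three disjoint cliques with $N/2+s$ vertices in total.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] If $n$ is even and $1\le s\le N-1$, then
\[
 \mu(n,s)=
 \begin{cases}
 sN/2, & s\le N/4-2,\\
 sN/2-N/4+1, & s=N/4-1,\\
 (s-1)N/2, & s\ge N/4.
 \end{cases}
\]
In the first case, every minimizing family contains an eventown family of size $N$.
\item[(ii)] If $n\ge21$ is odd and $1\le s\le N$, then $\mu(n,s)=\min\{\beta(s),\tau(s)\}$.
\end{enumerate}
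\end{theorem}

In particular, for even $n$ the conclusion of the theorem of Han, Zhang and Zhao holds for arbitrary families up to $s=N/4-2$, and this range is best possible. In part (ii), the term $\tau(s)$ takes over at $s=N-\sqrt{3N}+O(1)$.

The next result measures how much a given number of odd-sized members can save. Its case $t=0$ contains Conjecture~\ref{conj:oneill}, and hence the main theorem of~\cite{HZZ}.

\begin{theorem}\label{thm:mixed}
Let $\F\subseteq2^{[n]}$ have $N+s$ members, where $s\ge1$, and let $t=\odd(\F)$. If $n$ is even, then $e(\F)\ge(sN-t)/2$. If $n$ is odd and $t\le N/2+1$, then $e(\F)\ge(s-t)N/2+\binom t2$.
\end{theorem}

For even $n$ we can continue all the way to $|\F|=2^n$. Set
\[
 \Phi(k,r)=\frac N2\left(\binom k2(N-1)+kr\right).
\]

\begin{theorem}\label{thm:all}
Let $n$ be even and let $s=(k-1)(N-1)+r$, where $1\le k\le N$ and $1\le r\le N-1$. The minimum of $e(\F)+\frac12\odd(\F)$ over all families of $N+s$ subsets of $[n]$ equals $\Phi(k,r)$. Moreover,
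\[
 \Phi(k,r)-\frac{(k+1)N}4\le\mu(n,s)\le\Phi(k,r)-\frac{(k-1)N}4 .
\]
\end{theorem}

As in~\cite{AC,WZZG}, we express the number of odd pairs through the Fourier transform. The new ingredient is a rounding lemma. It shows that when the transform of an integer-valued function is close to being integer-valued, a sparse integer correction makes it exactly so. This settles even dimension. For odd $n$, we project the family along an odd-sized member of least degree and analyse the cases in which the even-dimensional bound is nearly attained.

\paragraph{Organization.} Section~\ref{sec:model} sets up the notation, and Section~\ref{sec:rounding} contains the rounding estimate. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:even} and~\ref{sec:odd}, the second together with Theorem~\ref{thm:mixed}. Section~\ref{sec:all} proves Theorem~\ref{thm:all}.

\section{The vector-space model and the Fourier transform}\label{sec:model}

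By a \emph{space} we mean a finite-dimensional vector space $\U$ over $\mathbb F_2$ with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. The subsets of $[n]$ form the space $\mathbb F_2^n$, in which the form records the parity of the intersection. A vector $x$ is \emph{odd} if $\langle x,x\rangle=1$, and \emph{even} otherwise. The map $x\mapsto\langle x,x\rangle$ is linear, so there is a unique $c\in\U$ such that
\[
 \langle x,x\rangle=\langle x,c\rangle\qquad\text{for all }x\in\U.
\]
In $\mathbb F_2^n$ this is the all-ones vector $\one$.

Two distinct vectors form an \emph{edge} if their product is $1$. We use $e(A)$ and $\odd(A)$ as before, and write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. Let
\[
 d_A(x)=|\{y\in A:\langle x,y\rangle=1\}|.
\]
Note that an odd vector $x\in A$ is itself counted by $d_A(x)$.

Let $\chi_A$ be the indicator function of $A$, and let $\delta_x=\chi_{\{x\}}$. For $f,g:\U\to\mathbb R$, put
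\[
 \Sigma f=\sum_xf(x),\qquad [f,g]=\sum_{x,y:\ \langle x,y\rangle=1}f(x)g(y).
\]
The bracket is symmetric and bilinear, and it does not depend on $f(0)$ or $g(0)$. For $\F\subseteq\U$ we have $[\chi_\F,\delta_c]=\odd(\F)$, and therefore
\begin{equation}\label{eq:count}
 [\chi_\F,\chi_\F]=2e(\F)+\odd(\F),\qquad
 [\chi_\F,\chi_\F-\delta_c]=2e(\F).
\end{equation}
The second identity is our reason for working with pairs of integer-valued functions.

From here to the end of Section~\ref{sec:even}, $\U$ has dimension $2m\ge2$ and $N=2^m$. Define
\[
 \widehat f(x)=\frac1N\sum_{y\in\U}f(y)(-1)^{\langle x,y\rangle}.
\]
Norms are taken with respect to counting measure. Orthogonality of characters shows that the transform is an involution preserving $\|\cdot\|_2$. Directly from the definition,
\[
 |\widehat f(x)|\le\frac{\|f\|_1}N,\qquad \Sigma f=N\widehat f(0),\qquad
 2[f,\delta_x]=\Sigma f-N\widehat f(x).
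\]
Multiplying the last identity by $g(x)$ and summing over $x$ leads to
\begin{equation}\label{eq:basic}
 N\|\widehat f-g\|_2^2=N\|f\|_2^2+N\|g\|_2^2-2(\Sigma f)(\Sigma g)+4[f,g].
\end{equation}
Finally, set
\[
 \rho(x,y)=x+y-\frac{2xy}N=\frac N2-\frac2N\Bigl(\frac N2-x\Bigr)\Bigl(\frac N2-y\Bigr).
\]
An integer-valued function $a$ satisfies $\|a\|_2^2\ge\|a\|_1$. Hence, for integer-valued $a$ and $b$,
\begin{equation}\label{eq:barrier}
 \|\widehat a-b\|_2^2\ge\|a\|_2^2+\|b\|_2^2-\frac2N\|a\|_1\|b\|_1\ge\rho(\|a\|_1,\|b\|_1).
\end{equation}

\section{The rounding estimate}\label{sec:rounding}

Let $\C_\ell$ be the set of integer linear combinations of the characters of $\mathbb F_2^\ell$. For $p\in\C_\ell$, let $w(p)$ be the sum of the absolute values of its coefficients. Writing $\E$ for the uniform average, Parseval's identity says that $\E p^2$ is the sum of the squared coefficients. Thus
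\begin{equation}\label{eq:wiener}
 \max|p|\le w(p)\le\E p^2 .
\end{equation}
In the next proof we split a function into halves, in the manner of the $(u\,|\,u+v)$ recursion for Reed--Muller codes~\cite{MS}.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $q\ge1$ be a power of two, and let $h:\mathbb F_2^\ell\to\mathbb Z$ be congruent modulo $q$ to a member of $\C_\ell$. If $\max|h|\le q/2$ and $\E h^2<q/2$, then $h\in\C_\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, for all $q$ simultaneously. The case $\ell=0$ is trivial, and $h=0$ if $q=1$. So let $\ell\ge1$ and $q\ge2$, and let $h_0,h_1$ be the functions on $\mathbb F_2^{\ell-1}$ obtained by fixing the last coordinate. There are $P,R\in\C_{\ell-1}$ with $h_0\equiv P+R$ and $h_1\equiv P-R$ modulo $q$. Hence $(h_1\pm h_0)/2$ are integer-valued and are congruent modulo $q/2$ to members of $\C_{\ell-1}$. Also,
\[
 \E h^2=\frac{\E h_0^2+\E h_1^2}2
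 =\E\Bigl(\frac{h_1+h_0}2\Bigr)^2+\E\Bigl(\frac{h_1-h_0}2\Bigr)^2 .
\]
Exchanging $h_0$ and $h_1$ translates $h$, and negating $h_1$ multiplies $h$ by a character. Both operations preserve $\C_\ell$, so we may assume that
\[
 \E h_0^2<\frac q2,\qquad \E\Bigl(\frac{h_1-h_0}2\Bigr)^2<\frac q4 .
\]
By induction, $h_0\in\C_{\ell-1}$. Write $(h_1-h_0)/2=b-\frac q2z$, where $z$ is integer-valued and $\max|b|\le q/4$. This reduction increases no absolute value, so $\E b^2<q/4$. Induction with modulus $q/2$ gives $b\in\C_{\ell-1}$. Put $p=h_0+2b\in\C_{\ell-1}$, so that $h_1=p-qz$.

If $z=0$, then $h=(h_0+b)-(-1)^{x_\ell}b$ belongs to $\C_\ell$. Suppose that $z\ne0$, and let $\zeta=q\,\E|z|$. At a point where $z\neq0$ we have $|p|\ge q-|h_1|\ge q/2$, so $w(p)\ge q/2$. By \eqref{eq:wiener} and $z^2\ge|z|$,
\[
 \frac q4>\E\Bigl(b-\frac q2z\Bigr)^2\ge(1-\zeta)w(b)+\zeta\,\frac q4 .
\]
Since $w(b)<q/4$, this forces $\zeta<1$.

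Corresponding coefficients $\gamma_0$ of $h_0$ and $\gamma$ of $p$ have the same parity, so $\gamma_0^2+\gamma^2\ge2|\gamma|$. Summing gives $\E h_0^2+\E p^2\ge2w(p)$. It follows that
\[
 2\E h^2=\E h_0^2+\E(p-qz)^2\ge(1-\zeta)\cdot2w(p)+\zeta q\ge q,
\]
contrary to the hypothesis.
\end{proof}

\begin{corollary}[Sparse correction]\label{cor:sparse}
Let $f,g:\U\to\mathbb Z$ satisfy $\|\widehat f-g\|_2^2<N/2$. Then there are $a,b:\U\to\mathbb Z$ with
\[
 \widehat{f-a}=g-b,\qquad \|a\|_1<N/2,\qquad\|b\|_1<N/2.
\]
\end{corollary}

\begin{proof}
Choose an integer-valued $b$ with $\max|\widehat f-g+b|\le1/2$, and let $h=N(\widehat f-g+b)$. Modulo $N$, the function $h$ is congruent to $N\widehat f$, which is an integer combination of characters. Since $|\U|=N^2$, we have $\E h^2\le\|\widehat f-g\|_2^2<N/2$. Lemma~\ref{lem:rounding} gives $h=N\widehat a$ for an integer-valued $a$, and $\|a\|_1\le\E h^2<N/2$. Now $\widehat f-g=\widehat a-b$, so \eqref{eq:barrier} yields $\rho(\|a\|_1,\|b\|_1)<N/2$. The second formula for $\rho$ then shows that $\|b\|_1<N/2$.
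\end{proof}

\begin{corollary}[Residue bound]\label{cor:residue}
Let $f,g:\U\to\mathbb Z$ satisfy $\Sigma f\equiv r$ and $\Sigma g\equiv r'$ modulo $N$, where $r,r'$ both lie in $[0,N/2]$ or both lie in $[N/2,N]$. Then $\|\widehat f-g\|_2^2\ge\rho(r,r')$.
\end{corollary}

\begin{proof}
We have $\rho(r,r')=\rho(N-r,N-r')\le N/2$. After negating $f$ and $g$ if necessary, we may assume that $r,r'\le N/2$. We may also assume that $\|\widehat f-g\|_2^2<N/2$. Take $a,b$ from Corollary~\ref{cor:sparse}. Both $f-a$ and $g-b$ have integer-valued transforms, so their sums are divisible by $N$. Hence $\Sigma a\equiv r$ and $\Sigma b\equiv r'$, which gives $\|a\|_1\ge r$ and $\|b\|_1\ge r'$. The result follows from \eqref{eq:barrier}, because $\rho$ is nondecreasing in each variable on $[0,N/2]^2$.
\end{proof}

\section{Proof of the main theorem for even $n$}\label{sec:even}

We prove the lower bounds in an arbitrary space $\U$ of dimension $2m$, since Section~\ref{sec:odd} applies them to a hyperplane.

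\begin{lemma}[General lower bounds]\label{lem:lower}
Let $\F\subseteq\U$ have size $N+s$, where $s=(k-1)(N-1)+r$ with $k\ge1$ and $1\le r\le N-1$. Then
\begin{equation}\label{eq:loops}
 e(\F)+\tfrac12\odd(\F)\ge\Phi(k,r)\ge sN/2
\end{equation}
and $e(\F)\ge\Phi(k,r)-(k+1)N/4$. In particular,
\begin{equation}\label{eq:one-less}
 e(\F)\ge(s-1)N/2\qquad\text{if }1\le s\le N-1.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\F^*\subseteq\F\setminus\{0\}$ of size $|\F|-1=k(N-1)+r$, and let $f=\chi_{\F^*}+k\delta_0$. Then $\Sigma f=kN+r$ and $\|f\|_2^2=k(N-1)+r+k^2$. Expanding gives
\[
 2(\Sigma f)^2-2N\|f\|_2^2+N\rho(r,r)=8\Phi(k,r).
\]
By \eqref{eq:count} and \eqref{eq:basic}, it follows that
\begin{equation}\label{eq:slack}
 e(\F^*)+\tfrac12\odd(\F^*)=\Phi(k,r)+\frac N8\bigl(\|\widehat f-f\|_2^2-\rho(r,r)\bigr).
\end{equation}
Corollary~\ref{cor:residue} now gives the first inequality in \eqref{eq:loops}. The second holds because $\binom k2\ge k-1$ and $k\ge1$.

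Next let $g=f-\delta_c$, so that $\Sigma g=\Sigma f-1$ and $\|g\|_2^2\le\|f\|_2^2+1$. As $N/2$ is an integer, Corollary~\ref{cor:residue} applies to the residues $r$ and $r-1$. It gives
\[
 N\|\widehat f-g\|_2^2\ge N\rho(r,r-1)=N\rho(r,r)-N+2r.
\]
Using \eqref{eq:count} and \eqref{eq:basic} again, we obtain
\[
 8e(\F^*)=4[f,g]\ge8\Phi(k,r)+(2r-N)-N-2(kN+r)=8\Phi(k,r)-2(k+1)N.
\]
The case $k=1$ is \eqref{eq:one-less}.
\end{proof}

The threshold $N/4$ in Theorem~\ref{thm:main} comes from the following gap.

\begin{lemma}[Gap]\label{lem:gap}
Let $P,R\subseteq\U$ be disjoint, and suppose that $\varphi=\chi_P-\chi_R$ satisfies $\widehat\varphi=\varphi$ and $\Sigma\varphi=N$. Then either $|R|\ge N/4$, or $R=\varnothing$ and $P$ is a subspace with $P=P^\perp$.
\end{lemma}

\begin{proof}
For every $x\in\U$,
\begin{equation}\label{eq:phi-degree}
 d_P(x)-d_R(x)=[\varphi,\delta_x]=\frac N2\bigl(1-\varphi(x)\bigr).
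\end{equation}
Thus $d_P(x)\le|R|$ for $x\in P$, whereas $d_P(x)\ge N/2$ for $x\notin P$. Suppose that $|R|<N/4$. For $x,y\in P$ we have $d_P(x+y)\le d_P(x)+d_P(y)<N/2$, so $x+y\in P$. Hence $P$ is a subspace. Its size $N+|R|$ is a power of two, so $R=\varnothing$. Then $d_P$ vanishes on $P$, and $P=P^\perp$ by dimension.
\end{proof}

\begin{proposition}[Small excess]\label{prop:small}
Let $\F\subseteq\U$ have size $N+s$, where $s\ge1$. If $s\le N/4-2$, then $e(\F)\ge sN/2$, and in the case of equality $\F$ contains a subspace $P$ with $P=P^\perp$. If $s=N/4-1$, then $e(\F)\ge sN/2-N/4+1$.
\end{proposition}

\begin{proof}
Note that $N\ge8$. We may assume that $e(\F)\le sN/2$ in the first case and that $e(\F)\le sN/2-N/4$ in the second. Let $f=\chi_\F$ and $g=f-\delta_c$. By \eqref{eq:count} and \eqref{eq:basic},
\[
 N\|\widehat f-g\|_2^2\le8e(\F)-2s(N+s)+3N+2s.
\]
The right side is at most $\frac38N^2+\frac32N-12$ in the first case, and at most $\frac38N^2+\frac12N-4$ in the second. Both numbers are less than $N^2/2$, so Corollary~\ref{cor:sparse} applies and provides $a$ and $b$.

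Put $b'=b+\delta_c$. The transform exchanges $f-a$ and $f-b'$, so it negates $a-b'$. Since $\|a-b'\|_1\le N-1$, every value of $a-b'$ has absolute value less than $1$. Therefore $a=b'$, and $\varphi=f-a$ satisfies $\widehat\varphi=\varphi$.

The number $\Sigma\varphi=N+s-\Sigma a$ is a multiple of $N$, and $|s-\Sigma a|<N$. Hence $\Sigma\varphi=N$ and $\Sigma a=s$. Moreover, $\max|\varphi|\le\|\varphi\|_1/N<2$, so $\varphi=\chi_P-\chi_R$ is as in Lemma~\ref{lem:gap}. Split $a=a_+-a_-$ into its positive and negative parts, and let $\sigma=\Sigma a_-$. Since $a\ge1$ on $R$, we have
\begin{equation}\label{eq:sigma}
 |R|\le\Sigma a_+=s+\sigma,\qquad \|a\|_1=s+2\sigma<N/2.
\end{equation}

We next bound $e(\F)$ in terms of $\sigma$. As $\widehat f-f=\widehat a-a$, we may compare \eqref{eq:basic} for the pairs $(f,f)$ and $(a,a)$. This gives
\[
 [f,f]=\frac N2\bigl(s+\|a\|_2^2\bigr)+[a,a]\ge N(s+\sigma)+[a,a].
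\]
Together with \eqref{eq:count} and \eqref{eq:phi-degree}, it yields
\[
 2e(\F)\ge N(s+\sigma)-\frac N2\bigl(1-\varphi(c)\bigr)+[a,a-\delta_c].
\]
By bilinearity,
\[
 [a,a-\delta_c]=[a_+,a_+-\delta_c]+[a_-,a_--\delta_c]-2[a_-,a_+-\delta_c].
\]
The first two terms are nonnegative, because the diagonal terms of $[a_\pm,a_\pm]$ already sum to at least $[a_\pm,\delta_c]$. The last bracket is at most $\sigma(s+\sigma)$. If $\varphi(c)=-1$, then $a_+-\delta_c$ is nonnegative, and this bracket is at most $\sigma(s+\sigma-1)$. Writing $\psi(x)=x(N/2-s-x)$, we conclude that
\begin{equation}\label{eq:psi}
 e(\F)-\frac{sN}2\ge\psi(\sigma)-
 \begin{cases}
 0,&\varphi(c)=1,\\
 N/4,&\varphi(c)=0,\\
 N/2-\sigma,&\varphi(c)=-1.
 \end{cases}
\end{equation}
By \eqref{eq:sigma}, the function $\psi$ is strictly increasing on $[0,\sigma]$.

Suppose first that $R=\varnothing$ and $P=P^\perp$. All vectors of $P$ are even, so $c\in P^\perp=P$. Then \eqref{eq:psi} gives $e(\F)\ge sN/2$. Equality requires $\sigma=0$, in which case $P\subseteq\F$.

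Otherwise $|R|\ge N/4$ by Lemma~\ref{lem:gap}, so $\sigma\ge N/4-s\ge1$. If $\sigma=1$, then $s=N/4-1$, and the right side of \eqref{eq:psi} is at least $\psi(1)-(N/2-1)=1-N/4$. If $\sigma\ge2$, it is at least
\[
 \psi(2)-(N/2-2)=N/2-2s-2.
\]
This is nonnegative, and it is positive when $s\le N/4-2$. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The lower bounds and the statement on minimizing families follow from \eqref{eq:one-less} and Proposition~\ref{prop:small}. It remains to give constructions.

Let $n=2m$ and $1\le\ell\le m$. Fix disjoint $\ell$-sets $I_1,I_2\subseteq[n]$, and split the remaining points into pairs. For $Z\subseteq I_1\cup I_2$, the \emph{block} of $Z$ consists of the $\kappa=N/2^\ell$ sets obtained by adding a union of these pairs to $Z$. Let $\mathcal H_\ell$ be the union of the blocks of all $Z$ with $Z\subseteq I_1$ or $Z\subseteq I_2$. It has $2N-\kappa$ members, of which $N$ are odd. We have $d_{\mathcal H_\ell}(x)=N/2$ for each of the $2(N-\kappa)$ members with $Z\ne\varnothing$, and $d_{\mathcal H_\ell}(x)=0$ for the others. Hence $e(\mathcal H_\ell)=(s-1)N/2$, where $s=N-\kappa$. This settles $n=2$.

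For $\ell\ge2$, fix a two-element subset of $I_1$ and one of $I_2$. Their two blocks together span no edge, and deleting any of these $2\kappa$ sets removes $N/2$ edges. So $(s-1)N/2$ is attained whenever $\kappa\le N-s\le3\kappa$. As $\kappa$ runs through $1,2,4,\dots,N/4$, this covers $N/4\le s\le N-1$.

For $\ell=2$ and $s=N/4$, the resulting graph consists of isolated vertices and four cliques of size $N/4$. Deleting a vertex from one clique removes $N/4-1$ edges and gives the value for $s=N/4-1$. Finally, let $s\le N/4-2$, $I_1=\{1,2\}$ and $I_2=\{3,4\}$. The blocks of $\varnothing,I_1,I_2,I_1\cup I_2$, together with $s$ sets from the block of $\{1,3\}$, span $sN/2$ edges.
\end{proof}

\section{Proof of the main theorem for odd $n$}\label{sec:odd}

Let $n=2m+1$, let $\F\subseteq\mathbb F_2^n$ have size $N+s$, and let $v$ be an odd vector. Then $\U=v^\perp$ is a space of dimension $2m$, and every vector is uniquely of the form $x$ or $x+v$ with $x\in\U$. Define
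\begin{align*}
 A&=\{x\in\U:x\in\F,\ x+v\notin\F\},\\
 B&=\{x\in\U:x\in\F,\ x+v\in\F\},\\
 C&=\{x\in\U:x\notin\F,\ x+v\in\F\}.
\end{align*}
The projection of $\F$ to $\U$ is $\G=A\cup B\cup C$. Put $t=d_\F(v)=|B|+|C|$, so that $|\G|=N+s-t+|C|$, and let
\[
 X=e(A,B)+e(B)+\odd(B)+\bigl(|B||C|-e(B,C)\bigr).
\]
Each of the four terms of $X$ is nonnegative.

\begin{lemma}[Projection]\label{lem:projection}
With this notation,
\[
 e(\F)\ge e(\G)+\binom t2-|C|(t-1)+X.
\]
\end{lemma}

\begin{proof}
Take distinct $x,y\in\G$, and regard $\varepsilon=\langle x,y\rangle$ as an integer in $\{0,1\}$. We have $\langle x,y+v\rangle=\langle x+v,y\rangle=\varepsilon$ and $\langle x+v,y+v\rangle=1-\varepsilon$. The number of edges of $\F$ that project to $\{x,y\}$ therefore depends on the parts containing $x$ and $y$ as follows:
\[
\begin{array}{c|cccccc}
 \text{parts}&AA&AB&AC&BB&BC&CC\\ \hline
 \text{edges}&\varepsilon&2\varepsilon&\varepsilon&1+2\varepsilon&1&1-\varepsilon
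\end{array}
\]
In addition, for $x\in B$ the pair $\{x,x+v\}$ is an edge exactly when $x$ is odd. Subtracting $\varepsilon$ from each entry and summing gives
\[
 e(\F)-e(\G)\ge X+\binom{|B|}2-\binom{|C|}2=X+\binom t2-|C|(t-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
For even $n$, this is \eqref{eq:loops}. For odd $n$, take $v=\one$, so that $t=\odd(\F)$. Every vector of $\U$ is even. Hence $e(\G)\ge(|\G|-N)N/2$, by \eqref{eq:loops} if $|\G|>N$ and trivially otherwise. Lemma~\ref{lem:projection} gives
\[
 e(\F)\ge(s-t)\frac N2+\binom t2+|C|\Bigl(\frac N2+1-t\Bigr),
\]
and the last term is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For the upper bound, split $\{4,\dots,n\}$ into pairs and define the block of $Z\subseteq\{1,2,3\}$ as before. Each block has $N/2$ members. List the blocks of
\[
 \varnothing,\quad\{1,2\},\quad\{1,2,3\},\quad\{1,3\}
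\]
in this order. The third is a clique, the fourth is completely joined to the second, and there are no other edges. So the first $N+s$ sets of the list span $\beta(s)$ edges. The blocks of $\{1\},\{2\},\{3\}$ are cliques with no edges between them. Taking $N/2+s$ sets from them as evenly as possible, together with the block of $\varnothing$, gives $\tau(s)$ edges.

For the lower bound, let $\mu_0(s)=\min\{\beta(s),\tau(s)\}$ and note that $N\ge1024$. If $s\le N/2$ and $L=N/2+s$, then $\tau(s)\ge L(L-3)/6\ge L^2/8\ge s^2/2$, so $\mu_0(s)=\beta(s)$. Moreover, all increments of $\beta$ and $\tau$ up to $s=N$ are at most $N/2$. Hence
\[
 \mu_0(1)=0,\qquad \mu_0(s)-\mu_0(s-1)\le\min\{s-1,N/2\}\quad(2\le s\le N).
\]
Suppose that some family $\F$ of size $N+s$ has $e(\F)<\mu_0(s)$, and take $s$ as small as possible. Then $s\ge2$. We may assume that $0\in\F$, since replacing a member by $0$ creates no edge. By minimality, every member lies in fewer than $\min\{s-1,N/2\}$ edges, so
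\begin{equation}\label{eq:degree}
 d_\F(x)\le\min\{s-1,N/2\}\qquad\text{for all }x\in\F.
\end{equation}
As $\beta(s)\le sN/2$, Theorem~\ref{thm:mixed} shows that $\F$ has an odd member. Choose an odd $v\in\F$ for which $t=d_\F(v)$ is least, and project along $v$. Set
\[
 u=s-t\ge1,\qquad j=\frac N2-t\ge0,\qquad
 J=\sum_{i=t}^{s-1}\max\Bigl\{\frac N2-i,\,0\Bigr\}\ge j.
\]
Then $uN/2+\binom t2=\beta(s)+J$.

Since $0\in B$, the number $|\G|-N=u+|C|=s-|B|$ lies between $1$ and $N-1$. By \eqref{eq:one-less}, we can write $e(\G)=(u+|C|)N/2-\eta$ with $\eta\le N/2$. Lemma~\ref{lem:projection} and $e(\F)<\beta(s)$ now give
\begin{equation}\label{eq:budget}
 J+(j+1)|C|+X<\eta\le\frac N2=t+j.
\end{equation}

\smallskip\noindent\emph{Step 1: $C$ is empty.}
Let $x\in B$ be even. Then $x+v$ is an odd member of $\F$. For each $y\in B$, it has product $1$ with exactly one of $y$ and $y+v$. By the choice of $v$,
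\[
 |B|+|C|\le d_\F(x+v)=d_A(x)+|B|+\bigl(|C|-d_C(x)\bigr).
\]
Suppose that $C\ne\varnothing$. Then every even $x\in B$ contributes at least $1$ to $e(A,B)+|B||C|-e(B,C)$, and every odd $x\in B$ contributes $1$ to $\odd(B)$. Thus $X\ge|B|$, and the left side of \eqref{eq:budget} is at least $j+|C|+|B|=j+t$, a contradiction.

Consequently $\F=\G\cup(B+v)$, where $|\G|=N+u$ and $|B|=t$. From \eqref{eq:budget} we get
\begin{equation}\label{eq:few}
 e(\G)<uN/2,\qquad X<t,\qquad J<N/2.
\end{equation}
Proposition~\ref{prop:small} implies that $u\ge N/4-1$. Since $J\ge\min\{u,j\}^2/2$, we have $\min\{u,j\}<\sqrt N\le N/32$. Therefore $j<N/32$, that is, $t>15N/32$.

\smallskip\noindent\emph{Step 2: most of $B$ lies in a totally isotropic subspace of size $N/2$.}
Let
\[
 Z=\{x\in B:d_\G(x)\le24\},
\]
and let $K$ be the span of $Z$. Orthogonal complements are now taken in $\U$. We have
\[
 \sum_{x\in B}d_\G(x)=e(A,B)+2e(B)+\odd(B)\le2X<2t,
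\]
so $|Z|>\frac{23}{25}t>0.43N$. If $Z$ contained $m$ independent vectors, then all but at most $24m$ members of $\G$ would lie in their orthogonal complement, which has size $N$. This is impossible, because $u\ge N/4-1>24m$ for $m\ge10$. As $|Z|>N/4$, it follows that $|K|=N/2$.

A vector $y\in\U\setminus K^\perp$ is orthogonal to exactly half of every coset of $K$ in $\mathbb F_2^n$. Hence
\begin{equation}\label{eq:coset}
 d_Q(y)\ge|Q|-N/4\qquad\text{whenever $Q$ is contained in a coset of $K$.}
\end{equation}
In particular, $d_Z(y)>0.18N>24$. No such $y$ can belong to $Z$, and so $K\subseteq K^\perp$. The set $Y=\G\setminus K^\perp$ satisfies $0.18N|Y|\le e(Y,Z)\le X<N/2$, which gives $|Y|\le2$.

\smallskip\noindent\emph{Step 3: $Y$ is empty.}
The quotient $K^\perp/K$ is a space of dimension $2$. Each of its three nonzero vectors has product $1$ with exactly two of the three. Let $w_1,w_2,w_3$ be the numbers of members of $\G$ in the corresponding cosets, let $w$ be their sum, and let $\lambda$ be the largest of them. Each of these $w$ members lies in at least $w-\lambda-1$ edges of $\G$. Also $w\ge|\G|-|K|-|Y|\ge N/2+u-2$. By \eqref{eq:few},
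\[
 w(w-\lambda-1)\le2e(\G)<uN\le N(w-N/2+2).
\]
If $\lambda\le0.4N$, this gives $w^2-(1.4N+1)w+N^2/2-2N<0$. However, the minimum of this quadratic in $w$ is $0.01N^2-2.7N-0.25$, which is positive. So $\lambda>0.4N$.

Suppose that $y\in Y$. Apply \eqref{eq:coset} to $Z$, to $Z+v$, and to the $\lambda$ members of $\G$ in the fullest of the three cosets. These are disjoint subsets of $\F$, so
\[
 d_\F(y)>0.18N+0.18N+0.15N>N/2,
\]
contradicting \eqref{eq:degree}. Thus $\G\subseteq K^\perp$ and $w\ge N/2+u$.

\smallskip\noindent\emph{Step 4: three cliques.}
By \eqref{eq:loops} and \eqref{eq:few}, $\G$ contains an odd vector. Hence exactly two of the three cosets consist of odd vectors, say the first two. Each of these is a clique, and each is completely joined to the third coset. If $w_3>0$, then $w_1+w_2\le N/2$ by \eqref{eq:degree}. Since also $w_3\le N/2$, we would get
\[
 e(\G)\ge w_3(w_1+w_2)\ge\frac N2\Bigl(w-\frac N2\Bigr)\ge\frac{uN}2,
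\]
contrary to \eqref{eq:few}. So $w_3=0$ and $w_1+w_2+t\ge N/2+s$. Lemma~\ref{lem:projection} now yields
\[
 e(\F)\ge\binom{w_1}2+\binom{w_2}2+\binom t2\ge\tau(s),
\]
which is the final contradiction.
\end{proof}

\begin{remark}
For $0\le d\le N/2$, one has $\tau(N-d)-\beta(N-d)=\sum_{i=1}^d\lceil i/3\rceil-N/2$. This locates the last transition at $d=\sqrt{3N}+O(1)$.

The bound $n\ge21$ has not been optimized, but some restriction on $n$ is necessary. For $n=7$, take the sets $Z$ and $Z\cup\{6,7\}$ with $Z\subseteq[5]$ and $|Z|\le1$. These $N+4$ sets span five edges, whereas $\min\{\beta(4),\tau(4)\}=6$.
\end{remark}

\section{Families of arbitrary size}\label{sec:all}

The construction below uses unions of members of a spread, as in Dillon's construction of bent functions~\cite{Dillon}. For odd $k$ we also need an eventown family that meets few members of the spread. We take the polynomial subspace with which Jena and Van de Voorde~\cite{JV} constructed linear sets of minimum size, and we repeat the relevant count for completeness.

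\begin{proof}[Proof of Theorem~\ref{thm:all}]
Both lower bounds are in Lemma~\ref{lem:lower}. For the construction, let $n=2m$, fix a basis $1,\alpha,\dots,\alpha^{m-1}$ of $\mathbb F_N$ over $\mathbb F_2$, and let $\pi(x)$ be the coefficient of $\alpha^{m-1}$ in $x$. On $\U=\mathbb F_N^2$, define
\[
 \langle(x,y),(x',y')\rangle=\pi(xy'+x'y+xx').
\]
This form is nondegenerate and symmetric, and $(x,y)$ is odd exactly when $\pi(x^2)=1$. A nondegenerate symmetric form over $\mathbb F_2$ that is not alternating has an orthonormal basis~\cite{Albert}. We may therefore identify $\U$ with $\mathbb F_2^n$.

The $N+1$ \emph{lines}
\[
 L_\infty=\{0\}\times\mathbb F_N,\qquad L_\lambda=\{(x,\lambda x):x\in\mathbb F_N\}\quad(\lambda\in\mathbb F_N)
\]
partition the nonzero vectors. We have $L_\infty^\perp=L_\infty$ and $L_\lambda^\perp=L_{\lambda+1}$. Call a set $\mathcal L$ of lines \emph{closed} if it is invariant under $\perp$. The transform of $\chi_L$ is $\chi_{L^\perp}$, so for closed $\mathcal L$ the function $\varphi=\sum_{L\in\mathcal L}\chi_L$ equals its own transform.

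Let $0\le k\le N$ and $0\le r\le N-1$. Call $\F^*\subseteq\U\setminus\{0\}$ a \emph{$(k,r)$-set} if it arises in one of the following ways:
\begin{enumerate}
\item[(a)] take the nonzero vectors on a closed set of $k$ lines, and add an eventown family $S$ of $r$ further vectors;
\item[(b)] take the nonzero vectors on a closed set of $k+1$ lines, and delete an eventown subfamily $T$ of size $N-1-r$.
\end{enumerate}
The function $f=\chi_{\F^*}+k\delta_0$ equals $\varphi+\chi_S$ in case (a) and $\varphi-\chi_{T\cup\{0\}}$ in case (b). Applying \eqref{eq:basic} to $\chi_S$ or $\chi_{T\cup\{0\}}$ gives $\|\widehat f-f\|_2^2=\rho(r,r)$ in both cases. By \eqref{eq:slack}, the family $\F=\F^*\cup\{0\}$ has $e(\F)+\frac12\odd(\F)=\Phi(k,r)$. Each line other than $L_\infty$ contains $N/2$ odd vectors, so $\odd(\F)\ge(k-1)N/2$. Both upper bounds thus follow once we show that $(k,r)$-sets exist.

The complement of a $(k,r)$-set in $\U\setminus\{0\}$ is an $(N-k,N-1-r)$-set, so we may assume that $k\le N/2$. If $k$ is even, use (a) with $k/2$ pairs $\{L_\lambda,L_{\lambda+1}\}$ and with $S\subseteq L_\infty$.

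Now let $k$ be odd. Put $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$, and let
\[
 W=\{(p(\alpha),q(\alpha)):p,q\in\mathbb F_2[z],\ \deg p<m_1,\ \deg q<m_2\}.
\]
For two such pairs, $pq'+p'q+pp'$ has degree at most $m-2$. Hence $W$ is eventown.

We claim that $W\setminus\{0\}$ meets at most $N/2$ of the lines $L_\lambda$ with $\lambda\in\mathbb F_N$. This is clear if $m_1=0$. Otherwise, every such $\lambda$ equals $q(\alpha)/p(\alpha)$ for a coprime pair as above with $p\neq0$. Let $D(m_1,m_2)$ be the number of these pairs. Sorting all pairs with $p\ne0$ by their greatest common divisor gives
\[
 (2^{m_1}-1)2^{m_2}=\sum_{i=0}^{m_1-1}2^iD(m_1-i,m_2-i).
\]
Subtracting twice the same identity for $(m_1-1,m_2-1)$ leaves $D(m_1,m_2)=2^{m-1}$, which proves the claim.

The set of lines in the claim is closed, because $(x,y)\mapsto(x,x+y)$ preserves $W$. So we can choose $(k-1)/2$ pairs $\{L_\lambda,L_{\lambda+1}\}$ that avoid $W\setminus\{0\}$. If $r\le N-2^{m_2}$, use (a) with these pairs, the line $L_\infty$, and $S\subseteq W\setminus L_\infty$. Otherwise,
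\[
 N-1-r\le2^{m_2}-2\le2(2^{m_1}-1)=\bigl|\bigl(W\cap(L_0\cup L_1)\bigr)\setminus\{0\}\bigr|.
\]
In that case use (b) with $(k+1)/2$ pairs, one of which is $\{L_0,L_1\}$, and with $T\subseteq W\cap(L_0\cup L_1)$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} solves the supersaturation problem for arbitrary families below twice the eventown bound, apart from the odd values $n\le19$. We have not determined $\mu(n,s)$ for every larger $s$. For even $n$ and $s\ge N$, Theorem~\ref{thm:all} confines it to an interval of length $N/2$, and the case $k=1$ shows that both ends of this interval can occur. For odd $n$ and $s>N$, we do not know the answer even asymptotically when $s/N$ is a fixed large constant. It would be interesting to find an analogue of Theorem~\ref{thm:all} in that case.

\end{document}
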